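# Cache-Oblivious Multiple Selection by Sorting and Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple selection asks for the elements of given ranks $r_1<\cdots<r_q$ in an unsorted array of $N$ elements. Brodal and Wild [SWAT 2024] proved that, with a tall cache, a deterministic cache-oblivious algorithm can solve this problem with an asymptotically optimal number of both comparisons and I/Os. Their algorithm recursively distributes the input through reversed funnels. We give a simpler proof of their theorem, using only scans, ordinary sorting and single selection. The algorithm is one loop that halves the array in every round. It needs no multi-way distribution, and one geometric sum and one integral add up the cost of the rounds.

## 1 Introduction

We give a short proof that multiple selection has an optimal deterministic cache-oblivious algorithm. An instance consists of an unsorted array $S$ of $N$ elements and an array $R$ of query ranks $r_1<\cdots<r_q$. The output lists the $r_i$-th smallest element of $S$ for $i=1,\ldots,q$.

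The extreme cases are single selection ($q=1$) and sorting ($q=N$). Optimal cache-oblivious algorithms for both are classical [3, 4, 10]. For the cases in between, Brodal and Wild [5, 6] developed a further primitive, the *$k$-partitioner*, which distributes elements into $k$ buckets by running a funnel backwards. We show that the two extreme cases, used as black boxes, already suffice.

### 1.1 Model of computation and previous work

We use the cache-oblivious model of Frigo, Leiserson, Prokop and Ramachandran [10]. A cache holds $M$ elements, and one *I/O* moves a block of $B$ consecutive elements between the cache and an unbounded memory. Paging is optimal and offline. In contrast to the external-memory model [1], the algorithm may not refer to $M$ or $B$. The cache is *tall* if $M\ge B^{1+\varepsilon}$ for a constant $\varepsilon>0$, on which hidden constants may depend. As usual, an index occupies $O(1)$ cells, and $N\ge B$ (otherwise add 1 to the I/O bounds).

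Put $r_0=0$, $r_{q+1}=N+1$ and $\Delta_i=r_i-r_{i-1}$. With $\lg=\log_2$, the *entropy* and the *I/O entropy* of the queries are
$$
\mathcal B=\sum_{i=1}^{q+1}\Delta_i\lg\frac N{\Delta_i},
\qquad
\mathcal B_{\mathrm{I/O}}=\frac{\mathcal B}{B\lg(M/B)} .
$$

Chambers [7] introduced the strategy of partitioning the input and abandoning the parts without queries. Dobkin and Munro [9] determined the comparison complexity to be $\Theta(\mathcal B+N)$. The optimal I/O bound $O(\mathcal B_{\mathrm{I/O}}+N/B)$ was reached with knowledge of $M$ and $B$ by Hu et al. [11] and Barbay et al. [2]. Brodal and Wild reached it cache-obliviously, first with randomization [5] and then without [6]. Table 1 compares the cache-oblivious algorithms.

*Table 1. Cache-oblivious algorithms with $O(\mathcal B+N)$ comparisons. The last three assume a tall cache.*

| Reference | I/Os | Building blocks |
|---|---|---|
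| Dobkin & Munro [9] | $O((\mathcal B+N)/B)$, worst case | selection |
| Brodal & Wild [5] | $O(\mathcal B_{\mathrm{I/O}}+N/B)$, expected | sorting, random sampling, $k$-partitioner |
| Brodal & Wild [6] | $O(\mathcal B_{\mathrm{I/O}}+N/B)$, worst case | sorting, selection, weighted selection, $k$-partitioner |
| This paper | $O(\mathcal B_{\mathrm{I/O}}+N/B)$, worst case | sorting, selection |

### 1.2 Result

We reprove the main theorem of [6]; the proof is given as Theorem 7.

**Theorem 1** (Brodal and Wild [6]). *If $M\ge B^{1+\varepsilon}$, multiple selection can be solved deterministically and cache-obliviously with $O(\mathcal B+N)$ comparisons and $O(\mathcal B_{\mathrm{I/O}}+N/B)$ I/Os in the worst case.*

The main observation is that a bucket need not be gathered in one place in order to be thrown away. Once the array is sorted in runs of length $k^2$, merging each run with a list of $k$ pivots tells every element its bucket. One such pass counts the buckets, and a second deletes those without queries. The sorted runs also supply the pivots. The survivors stay together in one array, so there is only ever one subproblem.

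This removes most of the proof in [6]. We do not need the $k$-partitioner and its I/O analysis, nor the procedure that finds pivots by splitting overfull buckets and rebuilding the partitioner. The trimming of buckets, the recursion, the two $\varepsilon$-dependent thresholds for sorting and the potential functions also disappear.

Several ideas are borrowed. Brodal and Wild [6] already derive the number of buckets from a size-weighted quantile of the $\Delta_i$, so that half of the elements drop out, and they sort when that number is large. Our pivots come from regular sampling of sorted runs [12, 14] followed by repeated selection, as in the distribution sort of Aggarwal and Vitter [1]. Rounds that sample, count, discard and renumber appear in the parallel algorithms of Tiskin [15] for single selection and Nowicki [13] for multiple selection, the latter with $O(N\lg(q+1))$ total work. Our contribution is a choice of run lengths that makes such rounds cache-oblivious and entropy-optimal, together with its short analysis.

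## 2 Preliminaries

We assume $q\ge1$, so $1\le\Delta_i\le N$ for all $i$, and $\sum_i\Delta_i=N+1$. The input may contain duplicates. We attach to each element its input position and use it to break ties. This costs a constant factor and makes all elements distinct.

The *targets* $x_1<\cdots<x_q$ are the elements to be reported. With $x_0=-\infty$ and $x_{q+1}=+\infty$, *gap $i$* is the set of input elements in $(x_{i-1},x_i]$. It has at most $\Delta_i$ elements. The gaps, the $\Delta_i$ and $N$ always refer to the original input, whereas the arrays $S$ and $R$ will change.

We use two classical deterministic cache-oblivious algorithms.

**Lemma 2** (Blum, Floyd, Pratt, Rivest, Tarjan [3]; I/O analysis in [8]). *The item of a given rank among $\ell$ items can be found with $O(\ell)$ comparisons and $O(1+\ell/B)$ I/Os.*

**Lemma 3** (Frigo et al. [10]; Brodal, Fagerberg [4]). *If $M\ge B^{1+\varepsilon}$, funnelsort sorts $\ell$ items with $O(\ell\lg\ell)$ comparisons and $O\bigl(1+\frac\ell B(1+\log_M\ell)\bigr)$ I/Os.*

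**Remark 4** (Memory layout). With stack allocation, both algorithms run within $O(\ell)$ consecutive cells, because a call uses linear space of its own and sizes shrink at least geometrically along a recursion path. We always run them on a copy placed at the front of one reusable work array. Our algorithm uses $O(1)$ arrays in all, each at a fixed address. Apart from these calls it only scans prefixes of the arrays, with $O(1)$ scans in progress at any time. So there is a constant $c$ such that each *operation* (call or scan) on $\ell\ge1$ items stays within the first $c\ell$ cells of its array.

There will be many short operations, so we cannot afford one I/O for each. The following standard argument shows that we do not have to.

**Lemma 5.** *With this layout and a tall cache, after $O(1)$ initial I/Os, a scan or selection on $\ell$ items costs $O(\ell/B)$ I/Os, and sorting them costs $O\bigl(\frac\ell B(1+\log_M\ell)\bigr)$ I/Os.*

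*Proof.* If $B$ is below a suitable constant, then $1=O(\ell/B)$ and the claim is immediate. Otherwise the cache has $M/B\ge B^\varepsilon$ blocks, which is enough to keep the following $O(1)$ blocks resident: those holding the local variables, the first $cB$ cells of each array, and the current position of each scan in progress.

An operation with $\ell\le B$ is then free. For $\ell>B$, additive constants are absorbed by $O(\ell/B)$. In particular, such a call may use the whole cache and reload the resident blocks afterwards. Optimal paging is at least as good as this strategy. ∎

## 3 Multiple selection by pruning

Algorithm 1 deletes elements from $S$ in rounds and maintains the invariant

> **(I)** $S$ is a subset of the input containing all targets, and $R[i]$ is the rank of $x_i$ in $S$.

A round on $n$ elements defines buckets of size $O(n/k)$ and deletes those without a target. The parameter $k$ should be just large enough to halve $S$. To find it, we write down each number $\Delta_i$ exactly $\Delta_i$ times, in an array $G$ of length $N+1$, and let $\Delta$ be the $\lceil n/4\rceil$-th smallest entry. The gaps with $\Delta_i<\Delta$ hold so few elements that they may all survive. There are only $O(N/\Delta)$ other gaps, and each survives in at most two buckets. Hence $k=\Theta(N/\Delta)$ is enough.

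---

**Algorithm 1.** MultiSelect$(S[1..N],R[1..q])$

1. Let $G$ consist of $\Delta_i$ copies of the number $\Delta_i$, for $i=1,\ldots,q+1$.
2. Set $n\gets|S|$. Select the $\lceil n/4\rceil$-th smallest entry $\Delta$ of $G$, and shrink $G$ by a scan to its $\lceil n/4\rceil$ smallest entries (ties broken arbitrarily).
3. Set $k\gets\lceil 64N/\Delta\rceil$.
4. If $n\le k^2$, sort $S$, report $S[R[1]],\ldots,S[R[q]]$ and stop.
5. Call Prune$(S,R,k)$ and start the next round at line 2.

---

**Algorithm 2.** Prune$(S[1..n],R,k)$, for $n>k^2$

1. *Sort.* Cut $S$ into $m=\lceil n/k^2\rceil$ *runs* of $k^2$ consecutive entries, the last possibly shorter. Sort each run.
2. *Sample.* Let $T$ consist of the entries at positions $k,2k,3k,\ldots$ of each run. For $j=1,\ldots,p$, where $p=\lfloor |T|/m\rfloor$, select the element $P_j$ of rank $jm$ in $T$. Put $P_0=-\infty$ and $P_{p+1}=+\infty$. For $1\le j\le p+1$, *bucket $j$* is the set $S\cap(P_{j-1},P_j]$.
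3. *Count.* Compute the size $c_j$ of every bucket, by merging each run with $P_1,\ldots,P_{p+1}$ and incrementing counters.
4. *Renumber.* Call bucket $j$ *live* if some $r\in R$ satisfies $c_1+\cdots+c_{j-1}<r\le c_1+\cdots+c_j$, and *dead* otherwise. Decrease each such $r$ by the total size of the dead buckets before $j$.
5. *Filter.* Merge each run with the pivots again. Keep only the elements of live buckets, packing them at the front of $S$.

---

The buckets are never stored. We keep only a *table* with one record per bucket, holding $P_j$, $c_j$ and a live/dead bit. Lines 3 and 5 each pass through $S$ from left to right and rescan the table once per run. Line 4 is a simultaneous scan of the table and $R$, with running totals of all bucket sizes and of the dead ones.

## 4 Analysis

We first treat a single call of Prune and then sum over the rounds.

**Lemma 6.** *Suppose that (I) holds, $k\ge2$ and $n=|S|>k^2$. Then Prune*

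*(a) preserves (I),*

*(b) leaves at most $8n/k$ elements of each gap in $S$, and*

*(c) uses $O(n\lg k)$ comparisons and $O\bigl(\frac nB(1+\log_M k)\bigr)$ I/Os.*

*Proof.* (a) By (I), a bucket is live exactly if it contains a target. So all targets survive, and line 4 subtracts from $R[i]$ exactly the number of deleted elements smaller than $x_i$.

(b) A bucket meets each sorted run in a contiguous piece. Any $k$ consecutive entries of a run include a sample, so a piece with $s$ samples has fewer than $(s+1)k$ elements. By the choice of pivots, a bucket contains at most $m$ samples. Summing over the $m$ runs shows that its size is at most
$$
(m+m)k\le 4n/k,
$$
where we used $m=\lceil n/k^2\rceil\le 2n/k^2$.

If an element of gap $i$ survives, its bucket contains a target. Since buckets are intervals of the order, that bucket contains $x_{i-1}$ or $x_i$. The survivors of gap $i$ therefore lie in at most two buckets.

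(c) We count I/Os by Lemma 5. Line 1 sorts runs of length at most $k^2$ and total length $n$, which is within the stated bounds. Since $|T|\le n/k\le mk$, line 2 performs $p\le k$ selections on at most $n/k$ items each, or at most $n$ items in total. Everything else, including the copying to and from the work array, consists of scans of total length $O(n+q+mk)$. This is $O(n)$, because $q\le n$ by (I). So the selections and scans take $O(n)$ comparisons and $O(n/B)$ I/Os. ∎

**Theorem 7.** *MultiSelect reports $x_1,\ldots,x_q$ in this order. If $M\ge B^{1+\varepsilon}$, it uses $O(\mathcal B+N)$ comparisons and $O(\mathcal B_{\mathrm{I/O}}+N/B)$ I/Os.*

*Proof.* Invariant (I) holds initially and is preserved by Lemma 6(a), so line 4 of Algorithm 1 reports the targets.

Let $g(1)\le\cdots\le g(N+1)$ be the initial entries of $G$ in sorted order. Since $|S|$ never grows and $G$ retains its smallest entries, a round on $n$ elements has $\Delta=g(\lceil n/4\rceil)$.

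*Every call of Prune halves $S$.* The sum of all $\Delta_i<\Delta$ equals the number of initial entries of $G$ smaller than $\Delta$. Hence these gaps together hold at most $\lceil n/4\rceil-1<n/4$ elements. The number of gaps with $\Delta_i\ge\Delta$ is at most $(N+1)/\Delta\le 2N/\Delta\le k/32$. By Lemma 6(b), the number of survivors is at most
$$
\frac n4+\frac k{32}\cdot\frac{8n}k=\frac n2 .
$$
Write $n_t$ and $k_t$ for the values of $n$ and $k$ in round $t$. We have shown $n_{t+1}\le n_t/2$, so the algorithm terminates and
$$
\sum_t n_t\le 2N. \tag{1}
$$

*The entropy pays for the rounds.* We argue as in Cauchy's condensation test. For real $0<y\le N+1$ let
$$
h(y)=\lg\frac N{g(\lceil y\rceil)} .
$$
This function is nonnegative and nonincreasing. Gap $i$ contributes $\Delta_i$ entries of value $\Delta_i$ to $G$, so $\int_0^{N+1}h(y)\,dy=\mathcal B$.

In every round $k\le 65N/\Delta$, so $\lg k_t\le 7+h(n_t/4)$. By monotonicity,
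$$
n_t\lg k_t\le 7n_t+8\int_{n_t/8}^{n_t/4}h(y)\,dy .
$$
The intervals $(n_t/8,\,n_t/4]$ are pairwise disjoint, since $n_{t+1}\le n_t/2$. Together with (1) this gives
$$
\sum_t n_t\lg k_t\le 14N+8\mathcal B. \tag{2}
$$

*Total cost.* The array $G$ has length $N+1$ initially and at most $n_t$ after round $t$. By (1) and Lemmas 2 and 5, lines 1–3 of Algorithm 1 take $O(N)$ comparisons and $O(N/B)$ I/Os altogether.

The rest of round $t$ takes $O(n_t\lg k_t)$ comparisons and $O\bigl(\frac{n_t}B+\frac{n_t\lg k_t}{B\lg M}\bigr)$ I/Os. For a pruning round this is Lemma 6(c). For the last round, which sorts and scans $n_t\le k_t^2$ elements, it follows from Lemmas 3 and 5. By (1) and (2), the totals are $O(\mathcal B+N)$ comparisons and
$$
O\Bigl(\frac NB+\frac{\mathcal B}{B\lg M}\Bigr)=O\Bigl(\frac NB+\mathcal B_{\mathrm{I/O}}\Bigr)
$$
I/Os, where the last step uses $\lg M\ge\lg(M/B)$. ∎

The algorithm is deterministic and never refers to $M$ or $B$, so Theorem 1 follows.

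## 5 Conclusion

Optimal cache-oblivious multiple selection reduces to its two extreme cases, sorting and single selection, with only scans in between. The reduction does not even use the tall-cache exponent $\varepsilon$, which the algorithm needs only inside the sorting routine.

Brodal and Wild [6] ask for online and parallel variants of their result. Our choice of $k$ needs all query ranks in advance, so it does not address the online problem. For the parallel problem it may help that the sorting calls of a round are independent of one another, as are the selections of the pivots. We have not analyzed a parallel version.
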